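\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\der}{\,\mathrm d}
\newcommand{\cvar}{\mathrm{CVaR}}
\newcommand{\csr}{\mathrm{CSR}}
\newcommand{\oms}{\mathrm{OMS}}
\newcommand{\opL}{\mathcal L}
\newcommand{\opM}{\mathcal M}
\newcommand{\opR}{\mathcal R}
\newcommand{\opS}{\mathcal S}
\newcommand{\calQ}{\mathcal Q}

\title{Exact Competitive Ratios for Risk-Sensitive Online Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

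\begin{abstract}
We determine the optimal competitive ratios of continuous-time ski rental, discrete-time ski rental, and one-max search when a randomized algorithm is judged by its conditional value-at-risk ($\cvar_\delta$), at every level $\delta$. For continuous-time ski rental, Christianson, Sun, Low, and Wierman proved that the ratio is $2-2^{-\Theta(1/(1-\delta))}$. We show that it is $2-(A+o(1))e^{-c/(1-\delta)}$, with explicit constants $c\approx1.2564$ and $A\approx1.1062$. For discrete-time ski rental with buying cost $B$, we give the exact ratio and the exact level $\delta_B$ at which randomization stops helping, and we prove that $1/(1-\delta_B)=c^{-1}\log B+\kappa+o(1)$ for a constant $\kappa\in(0.75,0.80)$. For one-max search, we prove that their algorithm is exactly optimal for every $\delta$. We also characterize optimal algorithms for all three problems under every law-invariant convex risk measure and every distortion risk measure. In the latter case, the ratios of continuous-time ski rental and one-max search are the roots of explicit power series, which come from a random knapsack and a renewal process.
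\end{abstract}

\section{Introduction}

A randomized online algorithm is usually judged by its expected performance. By that standard, randomization lowers the competitive ratio of ski rental from $2$ to $\frac e{e-1}$ \cite{KMMO}, and that of one-max search from $\sqrt\theta$ to $\Theta(\log\theta)$, where $\theta$ is the ratio of the largest to the smallest possible price \cite{EFKT}. An agent who runs the algorithm only once may care more about its bad outcomes than about its average. Christianson, Sun, Low, and Wierman \cite{CSLW} modeled such an agent by replacing the expectation with $\cvar_\delta$, the average over the worst $1-\delta$ fraction of the outcomes.

Their results leave a gap in each problem they study. Write $T=\frac1{1-\delta}$, and let $c\approx1.25643$ be the positive solution of $e^c=1+2c$. In continuous-time ski rental, they describe the optimal strategy by a delay differential equation, and show that its ratio lies below $2$ by an amount between $1/(e^{cT}-1)$ and $2^{1-\lfloor T\rfloor}$. In discrete-time ski rental with buying cost $B$, they show that randomization stops helping at a value of $T$ between $c^{-1}\log(B+1)$ and $2\lfloor\log_2B\rfloor+1$, and below this value they find the optimum only for $\delta=O(1/B)$. In one-max search, their upper and lower bounds differ for $0<\delta<\frac12$.

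They ask for the exact or asymptotic optimal ratios of the last two problems over the whole range of $\delta$, and for a treatment of other risk measures. This paper answers both questions and closes all three gaps.

\subsection{Contributions}

\noindent\textbf{(1) Sharp Ratios at Every Risk Level.}
The optimal ratio for continuous-time ski rental is $2-Ae^{-cT}+O(Te^{-2cT})$, where $A$ is an explicit integral (Theorem~\ref{thm:csr-sharp}). For discrete-time ski rental, a $B$-step recurrence gives the optimal strategy, the optimal ratio, and the transition point for all $B$ and $\delta$ (Theorem~\ref{thm:dsr-exact}). The transition occurs at $T=c^{-1}\log B+\kappa+o(1)$, and one scaling function describes the ratio as $\delta\uparrow1$, uniformly in $B$ (Theorem~\ref{thm:dsr-sharp}). For one-max search, the algorithm of \cite{CSLW} is optimal at every level (Corollary~\ref{cor:oms}).

\smallskip
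\noindent\textbf{(2) General Risk Measures.}
We characterize the optimal ratio of each problem under any risk measure that is law-invariant, monotone, translation-equivariant, and continuous from below (Theorems~\ref{thm:csr-general}, \ref{thm:dsr-general}, and \ref{thm:oms-general}). Convexity is not required. For a distortion risk measure, the ratio $\alpha$ solves
\[
 \sum_{n\ge1}q_n\alpha^{-n}=1\quad\text{(continuous-time ski rental)},\qquad
 \E[\alpha^N]=\theta\quad\text{(one-max search)}.
\]
Here $q_n$ is the probability that the $n$th of a sequence of random items fits into a knapsack, and $N$ is the first time a random walk exceeds $1$ (Theorems~\ref{thm:knapsack} and \ref{thm:renewal}).

\smallskip
\noindent\textbf{(3) Techniques.}
In each problem the competitiveness constraints are monotone, so one extremal strategy dominates all feasible ones. This comparison principle replaces the perturbation arguments of \cite{CSLW}, and it uses nothing specific to $\cvar$. The sharp constants need two more steps. We isolate the dominant pole of the continuous problem, and we match it to a limiting recurrence for the last days before $B$, each of which carries a non-negligible share of the tail probability.

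\subsection{Related Work}

\paragraph{Risk-aware online algorithms}
The closest work is \cite{CSLW}. We take from it the model, the use of inverse CDFs, the constant $c$, and the delay equations for $\cvar$. Dinitz et al.\ \cite{DILMV} minimize the expected ratio of ski rental subject to bounds on tail probabilities. They build the optimum day by day, making some constraint tight on each day, and our Theorem~\ref{thm:dsr-general} applies this idea to risk measures. Tail constraints have since been studied for two-slope ski rental \cite{CD}, for online bidding \cite{BBST,KKLL}, and for line search and TCP acknowledgment \cite{BBST}. Himmelreich et al.\ \cite{HCW} extend the $\cvar$ ratio to a variant of the Bahncard problem; we know that paper only through the account in \cite{BBST}.

Nekouyan et al.\ \cite{NSBT} study $\cvar$ in online selection, where unsold items earn nothing. They find the best static random price by deriving a delay equation from increasing input sequences. Our lower bound for one-max search follows the same broad plan. For one-max search itself, they list the algorithm of \cite{CSLW} as the best known one.

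\paragraph{Risk measures and renewal equations}
We refer to \cite{RU} for $\cvar$, to \cite{Yaari,Acerbi} for distortion and spectral risk measures, and to \cite{FS} for the axiomatic theory. Reading off the decay of a renewal or delay equation from a pole of its Laplace transform is a classical method \cite{BC,Feller}.

\subsection{Notation}
We write $F_Y$ for the CDF of a random variable $Y$, and $F_Y^{-1}(p)=\inf\{y:F_Y(y)\ge p\}$ for $p\in(0,1]$. The variable $\xi$ is always uniform on $(0,1)$. Logarithms are natural, $[x]^+=\max\{x,0\}$, and $[B]=\{1,\dots,B\}$. Throughout, $\delta\in[0,1)$, $T=\frac1{1-\delta}$, and $c>0$ satisfies $e^c=1+2c$.

\section{Background \& Preliminaries}\label{sec:background}

\subsection{Risk Measures}

\begin{definition}\label{def:risk}
A \textbf{risk measure} assigns to each bounded random loss $Y$ a real number $\rho(Y)$ that depends only on the law of $Y$, in such a way that
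\begin{enumerate}[(i),nosep]
\item $Y\le Y'$ implies $\rho(Y)\le\rho(Y')$;
\item $\rho(0)=0$, and $\rho(Y+a)=\rho(Y)+a$ for $a\in\R$;
\item $Y_n\uparrow Y$ almost surely implies $\rho(Y_n)\to\rho(Y)$.
\end{enumerate}
A random reward $Y$ is valued at $\bar\rho(Y)=-\rho(-Y)$.
\end{definition}

Properties (i) and (ii) give $|\rho(Y)-\rho(Y')|\le\|Y-Y'\|_\infty$. For convex $\rho$, property (iii) follows from the others \cite{JST}. So the definition covers every law-invariant coherent risk measure and every normalized law-invariant convex one.

A random variable $Z$ with values in $[0,1)$ defines the \emph{distortion risk measure}
\[
 \rho_Z(Y)=\E\big[F_Y^{-1}(1-Z)\big].
\]
It satisfies (iii) because $F_Y^{-1}(1-z)>y$ exactly when $\Prob(Y>y)>z$. Taking $Z$ uniform on $[0,1-\delta)$ gives $\cvar_\delta$, a constant $Z$ gives the value-at-risk, and $Z=0$ gives the worst case. For a bounded nondecreasing function $h$,
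\begin{equation}\label{eq:distort}
\begin{aligned}
 \rho_Z(h(\xi))&=\E[h(1-Z)]&&\text{if $h$ is left-continuous on $(0,1]$},\\
 \bar\rho_Z(h(\xi))&=\E[h(Z)]&&\text{if $h$ is right-continuous on $[0,1)$}.
\end{aligned}
\end{equation}

\subsection{Online Problems Studied}

The \emph{$\rho$-competitive ratio} of a randomized algorithm is the supremum over instances of $\rho(\mathrm{ALG})/\mathrm{OPT}$ for a cost problem, and of $\mathrm{OPT}/\bar\rho(\mathrm{ALG})$ for a reward problem. The optimal ratio is the infimum over all algorithms. For $\rho=\cvar_\delta$ this is the $\delta$-CR of \cite{CSLW}, and we then write the subscript $\delta$ in place of $\rho$.

\paragraph{Continuous-Time Ski Rental}
The buying cost is normalized to $1$. A strategy is a random purchase time $X\in[0,\infty]$. On a season of length $s>0$ it pays $C(X,s)=(1+X)\ind_{X\le s}+s\ind_{X>s}$, while $\mathrm{OPT}=\min\{s,1\}$. The optimal ratio is denoted $\alpha^\csr_\rho$.

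\paragraph{Discrete-Time Ski Rental}
The buying cost is an integer $B\ge2$, and $X\in\{1,2,\dots,\infty\}$. On a season of $s$ days the cost is $(B-1+X)\ind_{X\le s}+s\ind_{X>s}$, while $\mathrm{OPT}=\min\{s,B\}$. The optimal ratio is denoted $\alpha^B_\rho$. Buying on day $B$ has ratio $2-\frac1B$.

\paragraph{One-Max Search}
A sequence of unknown length of prices in $[L,U]$ is revealed, where $L>0$ and $\theta=U/L>1$. The algorithm may accept one price when it appears, and it receives $L$ if it accepts none. The offline optimum is the largest price. The optimal ratio is denoted $\alpha^\oms_\rho$.

\medskip
The following reductions appear in \cite{CSLW} for $\cvar$. Appendix~\ref{app:background} checks them for general $\rho$.

\begin{lemma}\label{lem:reduce}
\begin{enumerate}[(a),nosep]
\item In ski rental it suffices to consider $X\in[0,1]$ and $s\in(0,1]$ in continuous time, and $X,s\in[B]$ in discrete time.
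\item $\alpha^\oms_\rho$ is the infimum of those $\alpha\ge1$ for which some random threshold $X\in[L,U]$ satisfies
\begin{equation}\label{eq:threshold}
 v\le\alpha\,\bar\rho\big(X\ind_{X\le v}+L\ind_{X>v}\big)\qquad\text{for all }v\in[L,U].
\end{equation}
For such $X$, accepting the first price that is at least $X$ has ratio at most $\alpha$.
\end{enumerate}
\end{lemma}

We use two further facts from \cite[Section 2.3 and Theorem 6]{CSLW}, for lower bounds on the benefit of randomization:
\begin{equation}\label{eq:known}
 \alpha^B_\delta\le\alpha^\csr_\delta\le2-\frac1{e^{cT}-1}.
\end{equation}

\section{Continuous-Time Ski Rental:\\ Knapsack Formula and Sharp Asymptotics}\label{sec:csr}

Write a strategy as $X=\phi(\xi)$, where $\phi$ is its inverse CDF. If the season ends at time $\phi(t)$, every run with $\xi\le t$ has bought skis. The constraint for this season bounds $\phi(t)$ from below by an increasing function of $\phi$. It is therefore natural to look for the smallest feasible $\phi$.

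Let $\calQ$ be the set of bounded, nonnegative, nondecreasing, left-continuous functions on $(0,1]$. For $\alpha>1$ and $\phi\in\calQ$, define
\[
 (\opR_\alpha\phi)(t)=\frac1\alpha\,\rho\Big(\max\big\{\phi(t),\,(1+\phi(\xi))\ind_{\xi\le t}\big\}\Big).
\]

\begin{theorem}\label{thm:csr-general}
Let $\rho$ be a risk measure and $\alpha>1$. Then $\opR_\alpha$ is a $\frac1\alpha$-contraction of $\calQ$ in the supremum norm. Let $\phi_\alpha$ be its fixed point. A strategy with ratio at most $\alpha$ exists if and only if $\phi_\alpha(1)\le1$, and in that case $X=\phi_\alpha(\xi)$ is one. Either $\alpha^\csr_\rho=1$, or $\alpha^\csr_\rho$ is the unique $\alpha\in(1,2]$ with $\phi_\alpha(1)=1$.
\end{theorem}

The proofs for this section are in Appendix~\ref{app:csr}. For a distortion risk measure the fixed point can be written down. Start with a knapsack of capacity $t>0$, and let items arrive with i.i.d.\ sizes $Z_1,Z_2,\dots$ distributed as $Z$. An item is packed if its size is strictly less than the remaining capacity, and is discarded otherwise. Let $q_n(t)$ be the probability that the $n$th item is packed.

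\begin{theorem}\label{thm:knapsack}
For $\rho=\rho_Z$, the optimal ratio $\alpha^\csr_\rho$ is the unique $\alpha\in[1,2]$ such that
\[
 \sum_{n\ge1}q_n(1)\,\alpha^{-n}=1 .
\]
If this $\alpha$ exceeds $1$, then $t\mapsto\sum_{n\ge1}q_n(t)\alpha^{-n}$ is the inverse CDF of an optimal strategy.
\end{theorem}

For the worst case, every item fits and $\alpha=2$. For the expectation, the capacity after $n-1$ items has the law of the minimum of $n-1$ uniform variables. Hence $q_n(1)=1/n$ and $\alpha=\frac e{e-1}$. For the value-at-risk at level $\delta>0$, the equation is $\alpha^{-1}+\dots+\alpha^{-k}=1$ with $k=\lceil T\rceil-1$. For $\cvar_\delta$, the series solves the delay equation of \cite[Theorem 7]{CSLW}, and it leads to the following estimate.

\begin{theorem}\label{thm:csr-sharp}
Let
\[
 A=\frac{2c+1}{2c-1}\int_0^1\big(1-\log(1+v)\big)\big(e^{cv}-1\big)\der v\approx1.1062 .
\]
For every $\delta\in[0,1)$ we have $e^{-cT}\le2-\alpha^\csr_\delta\le2.6\,e^{-cT}$. As $\delta\uparrow1$,
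\[
 \alpha^\csr_\delta=2-Ae^{-cT}+O\big(Te^{-2cT}\big).
\]
\end{theorem}

Thus the explicit strategy behind \eqref{eq:known} has the right exponent, and its gain over the deterministic ratio is asymptotically too small by the factor $A$.

\section{Discrete-Time Ski Rental:\\ Exact Solution and the Critical Window}\label{sec:dsr}

Write $F_s=\Prob(X\le s)$, with $F_s=0$ for $s\le0$. On a season $s\in[B]$, the cost exceeds $s$ by the number of $i\in[B-1]$ with $s-i<X\le s$. These events are nested, so the constraint for ratio $\alpha$ on day $s$ is
\begin{equation}\label{eq:day}
 \rho\Big(\sum_{i=1}^{B-1}\ind\{\xi<F_s-F_{s-i}\}\Big)\le(\alpha-1)s .
\end{equation}

\begin{theorem}\label{thm:dsr-general}
Let $\rho$ be a risk measure and $\alpha\ge1$. For $s=1,\dots,B$ in turn, let $F_s$ be the largest number in $[F_{s-1},1]$ that satisfies \eqref{eq:day}. A strategy with ratio at most $\alpha$ exists if and only if $F_B=1$, and in that case $F$ is the CDF of one.
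\end{theorem}

The proofs for this section are in Appendix~\ref{app:dsr}. For $\cvar_\delta$, the substitution $u_s=TF_s$ removes $\delta$ from the constraints, and each step can be solved explicitly. For $\beta\in[0,1-\frac1B]$, put $u_s=0$ for $s\le0$ and define $u_s=u_s(\beta)$ by
\begin{equation}\label{eq:rec}
 u_s=1+\max_{1\le m<B}\frac{u_{s-1}+\dots+u_{s-m}-d_s}{m},\qquad d_s=B-1-\beta s,\qquad s\in[B].
\end{equation}

\begin{theorem}\label{thm:dsr-exact}
The function $u_B(\beta)$ is strictly increasing, convex, and piecewise linear, with $u_B(0)=0$. Let $T_B=u_B(1-\frac1B)$ and $\delta_B=1-1/T_B$.
\begin{enumerate}[(i),nosep]
\item If $\delta\le\delta_B$, then $\alpha^B_\delta=1+\beta$, where $\beta$ solves $u_B(\beta)=T$. The CDF $F_s=u_s(\beta)/T$ is optimal.
\item $\alpha^B_\delta=2-\frac1B$ if and only if $\delta\ge\delta_B$.
\end{enumerate}
In particular, $\alpha^B_\delta$ is a concave, piecewise linear function of $T$.
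\end{theorem}

The transition point is a rational number that can be computed with $O(B^2)$ arithmetic operations. For example, $\delta_2=\frac13$, $\delta_3=\frac5{11}$, and $\delta_4=\frac{25}{49}$. The formula of \cite[Theorem 10]{CSLW} for $\delta=O(1/B)$ is the first linear piece.

We next ask how this solution behaves for large $B$. Near the transition, the continuous problem is a poor approximation during the last few days before $B$. Those days are governed by a limiting form of \eqref{eq:rec}.

\begin{lemma}\label{lem:V}
There is a unique function $V:[0,\infty)\to\R$ such that $V(x)+c^{-1}\log x\to0$ as $x\to\infty$ and
\begin{equation}\label{eq:V}
 V(x)=1+\max_{m\ge1}\frac{V(x+1)+\dots+V(x+m)-x}{m}\qquad\text{for all }x\ge0 .
\end{equation}
It is continuous and strictly decreasing, $V(0)=1+V(1)$, and $x+\frac37\le e^{-cV(x)}\le x+\frac12$ for $x\ge1$.
\end{lemma}

Define the constant $\kappa$ and the scaling function $\Gamma:(0,\infty)\to[1,\infty)$ by
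\[
 \kappa=\frac{\log A}c+V(0),\qquad
 \Gamma(z)=\begin{cases}1&\text{if }z\le e^{-cV(0)},\\ 1+x&\text{if }z=e^{-cV(x)}\text{ with }x\ge0.\end{cases}
\]
Lemma~\ref{lem:V} at $x=1$, together with $1.10<A<1.11$, gives $0.75<\kappa<0.80$. The function $\Gamma$ is continuous, and $\Gamma(z)=z+O(1)$ as $z\to\infty$.

\begin{theorem}\label{thm:dsr-sharp}
\begin{enumerate}[(i),nosep]
\item For all $B$ and $\delta$, we have $(1-\frac1B)\,\alpha^\csr_\delta\le\alpha^B_\delta\le\alpha^\csr_\delta$.
\item For all $B$, we have $c^{-1}\log(B+1)\le T_B\le c^{-1}\log B+1.76$. As $B\to\infty$,
\[
 \frac1{1-\delta_B}=\frac{\log B}c+\kappa+o(1).
\]
\item As $\delta\uparrow1$, uniformly over all $B\ge2$,
\[
 2-\alpha^B_\delta=(1+o(1))\,\frac{\Gamma\big(ABe^{-cT}\big)}B .
\]
\end{enumerate}
\end{theorem}

Part (iii) covers three regimes. When $Be^{-cT}$ is large, it agrees with the continuous answer $Ae^{-cT}$. When $Be^{-cT}$ is small, it gives the deterministic answer $1/B$. The crossover takes place in a window of constant width in $T$.

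\section{One-Max Search:\\ Renewal Formula and Exact Optimality}\label{sec:oms}

In one-max search the order is reversed, and we look for the largest feasible threshold. For $\alpha\ge1$ and a nondecreasing, right-continuous $\phi:[0,1]\to[L,U]$, define
\[
 (\opM_\alpha\phi)(t)=\min\Big\{U,\ \alpha\,\bar\rho\big(\phi(\xi)\ind_{\xi\le t}+L\ind_{\xi>t}\big)\Big\}.
\]

\begin{theorem}\label{thm:oms-general}
Let $\rho$ be a risk measure. The iterates of $\opM_\alpha$ starting from the constant function $U$ decrease to a limit $\phi^\alpha$. A threshold satisfying \eqref{eq:threshold} exists if and only if $\phi^\alpha(1)=U$, and in that case $X=\phi^\alpha(\xi)$ is one. Hence $\alpha^\oms_\rho=\inf\{\alpha\ge1:\phi^\alpha(1)=U\}$.
\end{theorem}

The proofs for this section are in Appendix~\ref{app:oms}. Distortions again give a formula. For i.i.d.\ copies $Z_i$ of $Z$, let
\[
 S_n=\sum_{i=1}^n(1-Z_i),\qquad N(t)=\min\{n\ge0:S_n>t\},\qquad N=N(1).
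\]

\begin{theorem}\label{thm:renewal}
For $\rho=\rho_Z$, the optimal ratio $\alpha^\oms_\rho$ is the unique $\alpha>1$ such that
\[
 \E[\alpha^N]=\theta .
\]
It is attained by the threshold $X=\phi(\xi)$, where $\phi(t)=L\,\E[\alpha^{N(t)}]$. It is strictly less than $\sqrt\theta$ if and only if $\Prob(Z\ge\frac12)>0$.
\end{theorem}

So the phase transition at $\frac12$ found in \cite{CSLW} is shared by all distortions: randomization helps exactly when the agent gives some weight to the better half of the outcomes.

\begin{corollary}\label{cor:oms}
For every $\delta\in[0,1)$, the optimal ratio $\alpha^\oms_\delta$ is the unique $\alpha>1$ such that
\begin{equation}\label{eq:poly}
 1+(\alpha-1)\sum_{j\ge0}\frac{\alpha^j}{j!}\left(\frac{[1-j\delta]^+}{1-\delta}\right)^j=\theta .
\end{equation}
Thus the algorithm of \cite[Theorem 12]{CSLW} is optimal. For fixed $\delta>0$, with $n=\lceil1/\delta\rceil$,
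\[
 \alpha^\oms_\delta\sim\left((n-1)!\Big(\frac{1-\delta}{1-(n-1)\delta}\Big)^{n-1}\theta\right)^{1/n}\qquad\text{as }\theta\to\infty .
\]
For fixed $\theta$, with $a=\alpha^\oms_0$, we have $\alpha^\oms_\delta=a+a(a-1)\delta+O(\delta^2)$ as $\delta\downarrow0$.
\end{corollary}

\section{Conclusion}
We have found the optimal $\cvar_\delta$ ratios of all three problems at every level, and characterized the optimal ratios for general law-invariant risk measures. The constant $\kappa$ is specified by the recursion \eqref{eq:V}, and we do not know an elementary expression for it. Our comparison arguments use the fact that the algorithm makes a single irreversible decision. Problems with many decisions, such as $k$-max search and metrical task systems, are not addressed here. In those problems the risk also depends on how the decisions are correlated.

\appendix

\section{Additional Details for Section~\ref{sec:background}}\label{app:background}

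\subsection{Proof of Lemma~\ref{lem:reduce}}

(a) Replace $X$ by $X'=\min\{X,1\}$. For $s<1$ the cost is unchanged. For $s\ge1$ we have $C(X',s)=1+X'\le C(X,2)$, and both seasons have $\mathrm{OPT}=1$. By monotonicity of $\rho$, the ratio does not increase. Once $X\le1$, all seasons $s\ge1$ are equivalent. In discrete time, use $\min\{X,B\}$ and the season $2B$ in the same way.

(b) Let $P(X,v)=X\ind_{X\le v}+L\ind_{X>v}$. The threshold algorithm earns at least $P(X,v)$ on every sequence with maximum $v$, so \eqref{eq:threshold} bounds its ratio by $\alpha$.

Conversely, take any algorithm with ratio at most $\alpha$. Fix $k\ge1$, let $\gamma=\theta^{1/k}$, and present the prices $v_j=L\gamma^j$ for $j=0,\dots,k$. Let $X$ be the accepted price, or $U$ if there is none. On the prefix that ends at $v_j$, the algorithm earns at most $P(X,v_j)$. Hence $v_j\le\alpha\bar\rho(P(X,v_j))$. For $v\in[v_j,v_{j+1})$ we have $P(X,v)=P(X,v_j)$, so $X$ satisfies \eqref{eq:threshold} with $\gamma\alpha$ in place of $\alpha$. Let $k\to\infty$. \qed

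\section{Proofs for Section~\ref{sec:csr}}\label{app:csr}

We use the following \emph{comparison principle}. Suppose an order-preserving contraction $\mathcal G$ of a complete space of functions has fixed point $f^*$. Then $\mathcal Gf\le f$ implies $f^*\le f$, and $\mathcal Gf\ge f$ implies $f^*\ge f$. Indeed, in either case the iterates $\mathcal G^nf$ are monotone and converge to $f^*$.

\subsection{Proof of Theorem~\ref{thm:csr-general}}

Let $Y(\phi,t)=\max\{\phi(t),(1+\phi(\xi))\ind_{\xi\le t}\}$. This variable is nondecreasing in $\phi$ and in $t$, and $Y(\phi,t')\uparrow Y(\phi,t)$ almost surely as $t'\uparrow t$. So $\opR_\alpha$ maps $\calQ$ to itself and preserves order. Since $|Y(\phi,t)-Y(\phi',t)|\le\|\phi-\phi'\|_\infty$, it is a $\frac1\alpha$-contraction. The space $\calQ$ is complete, so $\phi_\alpha$ exists and is unique.

\paragraph{Necessity.}
Let $X\in[0,1]$ have ratio at most $\alpha$. We may take $X=\phi(\xi)$ with $\phi=F_X^{-1}\in\calQ$. Fix $t$, and let $s\in(0,1]$ satisfy $s\ge\phi(t)$. The cost $C(X,s)$ is always at least $s$, and it equals $1+\phi(\xi)$ when $\xi\le t$. Hence $Y(\phi,t)\le C(X,s)$, which gives $(\opR_\alpha\phi)(t)\le s$. Taking the infimum over such $s$ yields $\opR_\alpha\phi\le\phi$. By comparison, $\phi_\alpha\le\phi\le1$.

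\paragraph{Sufficiency.}
Suppose $\phi_\alpha(1)\le1$, and let $X=\phi_\alpha(\xi)$. Fix $s\in(0,1]$ and put $t=F_X(s)$. If $t=0$, the cost is $s$ almost surely. Otherwise $\phi_\alpha(t)\le s$ by left-continuity, and the events $\{X\le s\}$ and $\{\xi\le t\}$ agree almost surely. Then $C(X,s)\le Y(\phi_\alpha,t)+s-\phi_\alpha(t)$, so
\[
 \rho(C(X,s))\le\alpha\phi_\alpha(t)+s-\phi_\alpha(t)\le\alpha s .
\]

\paragraph{Dependence on $\alpha$.}
For $\alpha,\alpha'>1$ we have $\opR_{\alpha'}\phi_\alpha=\frac\alpha{\alpha'}\phi_\alpha$. The contraction property gives
\[
 \|\phi_{\alpha'}-\phi_\alpha\|_\infty\le\frac{|\alpha'-\alpha|}{\alpha'-1}\|\phi_\alpha\|_\infty,
\]
so $\phi_\alpha(1)$ is continuous in $\alpha$. If $\alpha'>\alpha$, comparison gives $\phi_{\alpha'}\le\phi_\alpha$, and applying $\opR_{\alpha'}$ gives $\phi_{\alpha'}\le\frac\alpha{\alpha'}\phi_\alpha$. So $\phi_\alpha(1)=1$ has at most one solution. Finally, $\opR_2$ maps the constant function $1$ below itself, so $\phi_2(1)\le1$. Every strategy has ratio at least $1$, and hence $\alpha^\csr_\rho=\inf\{\alpha>1:\phi_\alpha(1)\le1\}$. If this infimum exceeds $1$, it solves $\phi_\alpha(1)=1$ by continuity. \qed

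\subsection{Proof of Theorem~\ref{thm:knapsack}}

For $\alpha>1$ and a bounded Borel function $f$ on an interval $(0,t_0]$, define
\begin{equation}\label{eq:L}
 (\opL_\alpha f)(t)=\frac1\alpha\,\E\Big[(1+f(t-Z))\ind_{Z<t}+f(t)\ind_{Z\ge t}\Big].
\end{equation}
This is an order-preserving $\frac1\alpha$-contraction. Conditioning on the first item shows that its fixed point is $\Phi_\alpha(t)=\sum_{n\ge1}q_n(t)\alpha^{-n}$.

Let $\phi\in\calQ$ satisfy $\phi\le1$. Then $Y(\phi,t)$ has the law of $h(\xi)$, where $h(p)=\phi(t)$ for $p\le1-t$ and $h(p)=1+\phi(p-1+t)$ for $p>1-t$. The function $h$ is nondecreasing and left-continuous, so \eqref{eq:distort} gives $\opR_\alpha\phi=\opL_\alpha\phi$. Therefore $\phi_\alpha=\Phi_\alpha$ whenever $\phi_\alpha(1)\le1$.

If $\alpha^\csr_\rho>1$, both claims now follow from Theorem~\ref{thm:csr-general}. If $\alpha^\csr_\rho=1$, then $\Phi_\alpha(1)\le1$ for every $\alpha>1$. Since $q_1(1)=1$, this forces $\sum_nq_n(1)=1$, so $\alpha=1$ is a root. The root is unique because the series is strictly decreasing in $\alpha$ wherever it is finite. \qed

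\subsection{Proof of Theorem~\ref{thm:csr-sharp}}\label{app:decay}

For $u>0$, let $\psi_\alpha(u)$ be the series $\sum_nq_n(u)\alpha^{-n}$ for items that are uniform on $[0,1)$. Rescaling the knapsack by $T$ turns Theorem~\ref{thm:knapsack} into
\begin{equation}\label{eq:root}
 \psi_\alpha(T)=1\qquad\text{for }\alpha=\alpha^\csr_\delta .
\end{equation}
Set $y_\alpha=1-(\alpha-1)\psi_\alpha$, which takes values in $[0,1]$. For $u\le1$, the fixed point equation for \eqref{eq:L} reads $(\alpha-1+u)\psi_\alpha(u)=u+\int_0^u\psi_\alpha$, and its solution is $\log(1+\frac u{\alpha-1})$. For $u\ge1$, it reads $\alpha\psi_\alpha(u)=1+\int_{u-1}^u\psi_\alpha$. Thus
\begin{equation}\label{eq:y}
 y_\alpha(u)=1-(\alpha-1)\log\Big(1+\frac u{\alpha-1}\Big)\quad(u\le1),\qquad
 \alpha y_\alpha(u)=\int_{u-1}^uy_\alpha\quad(u\ge1).
\end{equation}
The series also shows that
\begin{equation}\label{eq:mono}
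 \alpha\psi_\alpha(u)\ \text{is nonincreasing in }\alpha .
\end{equation}
We need a coarse estimate and a fine one.

\begin{lemma}\label{lem:coarse}
If $\alpha\in(1,2]$ and $\psi_\alpha(u)\le1$, then $2-\alpha\le2e^{c-1}e^{-cu}$.
\end{lemma}
\begin{proof}
Let $g(v)=e^{c-1}e^{-cv}$. On $(0,1]$ we have $y_2(v)=1-\log(1+v)\le e^{-v}\le g(v)$. Since $e^c-1=2c$, we also have $2g(v)=\int_{v-1}^vg$. By \eqref{eq:y}, the finite number $D=\sup_v[y_2(v)-g(v)]^+$ satisfies $D\le D/2$. Hence $y_2\le g$ everywhere. Now \eqref{eq:mono} gives
\[
 \alpha\ge\alpha\psi_\alpha(u)\ge2\psi_2(u)=2-2y_2(u)\ge2-2g(u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fine}
Let $\alpha=2-\epsilon$ with $0\le\epsilon\le0.01$, and let $u>1$ satisfy $\epsilon u\le1$. Then, with an absolute implied constant,
\[
 y_\alpha(u)=Ae^{-cu}\big(1+O(\epsilon u+e^{-cu})\big).
\]
\end{lemma}
\begin{proof}
Write $y=y_\alpha$ and $r(u)=\alpha y(u)-\int_{[u-1]^+}^uy$. By \eqref{eq:y}, $r$ vanishes on $[1,\infty)$, and on $[0,1]$ it is jointly smooth in $u$ and $\alpha$. For $\zeta=\sigma+i\tau$, put
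\[
 \hat f(\zeta)=\int_0^\infty e^{\zeta u}f(u)\der u,\qquad K(\zeta)=\int_0^1e^{\zeta p}\der p .
\]
For $\sigma<0$ we have $(\alpha-K)\hat y=\hat r$. So the continuous function $y-r/\alpha$ has transform
\[
 G=\frac{K\hat r}{\alpha(\alpha-K)},
\]
which is meromorphic in the plane. In the strip $-1\le\sigma\le2c$, integration by parts shows that $K$ and $\hat r$ are $O(1/|\tau|)$. Hence $G=O(\tau^{-2})$ for large $|\tau|$, uniformly in $\alpha$. Laplace inversion gives, for $u>1$,
\begin{equation}\label{eq:invert}
 y(u)=\frac1{2\pi i}\int_{\sigma=-1}e^{-\zeta u}G(\zeta)\der\zeta .
\end{equation}

We now locate the solutions of $K(\zeta)=\alpha$. On the real line $K'>0$, $K(0)=1$, and $K(c)=2$. So there is exactly one real solution $\lambda_\alpha\in(0,c]$. It is simple, it is smooth in $\alpha$, and $\lambda_2=c$. Consider a nonreal solution, and assume by symmetry that $\tau>0$. If $\tau\le\pi$, then $\operatorname{Im}K(\zeta)=\int_0^1e^{\sigma p}\sin(\tau p)\der p>0$, so we must have $\tau>\pi$. The imaginary part of $e^\zeta=1+\alpha\zeta$ is $e^\sigma\sin\tau=\alpha\tau$. This forces $\sin\tau>0$, hence $\tau>2\pi$, and therefore
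\[
 e^\sigma\ge\alpha\tau>2\pi\cdot1.99>12.5>(1+2c)^2=e^{2c}.
\]
Thus $\lambda_\alpha$ is the only solution in the closed strip. By compactness and the decay of $K$, the quantity $|\alpha-K|$ is bounded away from zero on the line $\sigma=2c$, uniformly for $\alpha\in[1.99,2]$. Moving the contour in \eqref{eq:invert} to that line gives
\[
 y(u)=A_\alpha e^{-\lambda_\alpha u}+O(e^{-2cu}),\qquad A_\alpha=\frac{\hat r(\lambda_\alpha)}{K'(\lambda_\alpha)} .
\]
At $\alpha=2$ we have $K'(c)=(e^c-2)/c$, and by Fubini's theorem
\[
 \hat r(c)=\int_0^1y_2(v)\Big(2e^{cv}-\frac{e^c-e^{cv}}c\Big)\der v=\frac{e^c}c\int_0^1y_2(v)(e^{cv}-1)\der v .
\]
Hence $A_2=A$. Smoothness gives $A_\alpha=A+O(\epsilon)$ and $\lambda_\alpha=c+O(\epsilon)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csr-sharp}]
Let $\alpha=\alpha^\csr_\delta=2-\epsilon$. The bound $\epsilon\ge e^{-cT}$ follows from \eqref{eq:known}. By \eqref{eq:root} and Lemma~\ref{lem:coarse}, $\epsilon\le2e^{c-1}e^{-cT}<2.6e^{-cT}$. So Lemma~\ref{lem:fine} applies at $u=T$ once $T$ is large. Since \eqref{eq:root} says that $\epsilon=y_\alpha(T)$, we obtain $\epsilon=Ae^{-cT}(1+O(Te^{-cT}))$.
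\end{proof}

\section{Proofs for Section~\ref{sec:dsr}}\label{app:dsr}

\subsection{Proof of Theorem~\ref{thm:dsr-general}}

The left side of \eqref{eq:day} is nondecreasing and left-continuous in $F_s$, and it is nonincreasing in each earlier $F_j$. The choice $F_s=F_{s-1}$ satisfies \eqref{eq:day}, because the sum is then zero for $s=1$, and is at most the sum for day $s-1$ otherwise. So the largest admissible $F_s$ exists. If $F_B=1$, then $F$ is a CDF that meets every constraint.

Conversely, let $F'$ be the CDF of a strategy on $[B]$ with ratio at most $\alpha$. We show by induction that $F'_s\le F_s$. This is clear if $F'_s\le F_{s-1}$. Otherwise, $F'_s$ still satisfies \eqref{eq:day} after each earlier $F'_j$ is raised to $F_j$, so $F'_s\le F_s$ by maximality. Hence $F_B\ge F'_B=1$. \qed

\subsection{Proof of Theorem~\ref{thm:dsr-exact}}

\begin{lemma}\label{lem:max}
Let $a_1\ge a_2\ge\cdots$ be a finite sequence, or an infinite one that tends to $-\infty$. For $d\ge0$, let
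\[
 w^*=1+\max_{m\ge1}\frac{a_1+\dots+a_m-d}m,\qquad J(w)=\sum_i[1-w+a_i]^+ .
\]
Then $J(w^*)=d$. If $d>0$, then $J(w)>d$ for $w<w^*$, and $J(w)<d$ for $w>w^*$.
\end{lemma}
\begin{proof}
The terms are sorted, so $J(w)=\big[\max_{m\ge1}\big(m(1-w)+a_1+\dots+a_m\big)\big]^+$. The inner maximum is strictly decreasing in $w$ and equals $d$ at $w^*$.
\end{proof}

Induction on $s$ in \eqref{eq:rec} shows that $u_s(\beta)$ is strictly increasing, convex, and piecewise linear for $s\in[B]$, and that $u_s(0)=0$. Now let $\beta>0$. We have $u_1=\beta/(B-1)>0$. The right side of \eqref{eq:rec} is monotone in the earlier terms and $d_s$ is strictly decreasing in $s$, so the sequence is increasing. As $d_s\ge0$, we obtain
\begin{equation}\label{eq:steps}
 u_{s-1}<u_s\le u_{s-1}+1\qquad(s\in[B]).
\end{equation}
Since $\min\{1,x\}=1-[1-x]^+$, Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:tight}
 \sum_{i=1}^{B-1}\min\{1,u_s-u_{s-i}\}=\beta s\qquad(s\in[B]).
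\end{equation}

For $\rho=\cvar_\delta$ and $\alpha=1+\beta$, the constraint \eqref{eq:day} reads
\begin{equation}\label{eq:day-cvar}
 \sum_{i=1}^{B-1}\min\{1,TF_s-TF_{s-i}\}\le\beta s .
\end{equation}
Indeed, the $(1-z)$-quantile of the sum in \eqref{eq:day} is the number of $i$ with $z<F_s-F_{s-i}$. So if $u_B(\beta)=T$, then \eqref{eq:steps} and \eqref{eq:tight} show that $F_s=u_s/T$ is a CDF with ratio $1+\beta$.

Conversely, suppose that a CDF on $[B]$ satisfies \eqref{eq:day-cvar} for some $\beta<1-\frac1B$. Then $\sum_i[1-TF_s+TF_{s-i}]^+\ge d_s>0$ for every $s\in[B]$. Lemma~\ref{lem:max} and induction give
\[
 TF_s\le1+\max_{1\le m<B}\frac{TF_{s-1}+\dots+TF_{s-m}-d_s}m\le u_s(\beta).
\]
In particular $T\le u_B(\beta)<T_B$. This proves (i). It also shows that no strategy improves on $2-\frac1B$ when $T\ge T_B$, which together with (i) proves (ii). Finally, the inverse of $u_B$ is increasing, concave, and piecewise linear, and it remains concave when extended by a constant beyond $T_B$. \qed

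\subsection{Proof of Lemma~\ref{lem:V}}

For a function $W:[1,\infty)\to\R$ that tends to $-\infty$, let $(\opS W)(x)$, $x\ge0$, be the right side of \eqref{eq:V} with $W$ in place of $V$. The map $\opS$ preserves order, and it takes convex nonincreasing functions to convex nonincreasing functions.

\paragraph{Barriers.}
Let $W_b(x)=-c^{-1}\log(x+b)$ for $b>0$. Fix $x\ge1$, put $a=x+b$, and define
\[
 f(p)=\big[1-W_b(x)+W_b(x+p)\big]^+=\big[1-c^{-1}\log(1+p/a)\big]^+\qquad(p\ge0).
\]
This function is convex, $f(0)=1$, $f(p)\ge1-\frac p{ca}$, and $\int_0^\infty f=a\big(\frac{e^c-1}c-1\big)=a$. The trapezoid and midpoint inequalities for convex functions give
\[
 a-\frac12\le\sum_{i\ge1}f(i)\le\int_{1/2}^\infty f\le a-\frac12+\frac1{8ca}.
\]
For $b=\frac12$, the sum is at least $x$. For $b=\frac37$, it is at most $x$, because $8ca\ge80c/7>14$. By Lemma~\ref{lem:max}, on $[1,\infty)$ we have
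\[
 W_{1/2}\le\opS W_{1/2}\qquad\text{and}\qquad\opS W_{3/7}\le W_{3/7}.
\]

\paragraph{Existence.}
The iterates $\opS^nW_{1/2}$ increase on $[1,\infty)$ and stay below $W_{3/7}$. Their limit $V$ is convex and nonincreasing, and it satisfies the stated bounds. It solves \eqref{eq:V} on $[1,\infty)$, because increasing limits commute with suprema. Extend it to $[0,\infty)$ by $V=\opS V$. The extension is convex and tends to $-\infty$, so it is strictly decreasing, and it is continuous on $(0,\infty)$. At $x=0$ the maximum is attained by $m=1$, so $V(0)=1+V(1)$. Continuity at $0$ follows from $V(0)\ge V(x)\ge1+V(1+x)-x$.

\paragraph{Uniqueness.}
Fix $x\ge0$, and let $(\bar w_k)_{k\ge0}$ be any real sequence such that
\begin{equation}\label{eq:limit}
 \bar w_k=1+\max_{m\ge1}\frac{\bar w_{k+1}+\dots+\bar w_{k+m}-(x+k)}m
 \qquad\text{and}\qquad \bar w_k+c^{-1}\log k\to0 .
\end{equation}
Then $D_k=|\bar w_k-V(x+k)|$ satisfies $D_k\le\sup_{j>k}D_j$. So $\sup_{j\ge k}D_j$ does not depend on $k$, and it vanishes because $D_j\to0$. Hence \eqref{eq:limit} implies $\bar w_0=V(x)$. \qed

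\subsection{Proof of Theorem~\ref{thm:dsr-sharp}}

We first compare the recurrence with the functions $\psi_\alpha$ and $y_\alpha$ of Appendix~\ref{app:decay}.

\begin{lemma}\label{lem:sandwich}
Let $\beta\in(0,1-\frac1B]$ and $\alpha=1+\beta$. For every $s\in[B]$,
\[
 \frac{s-1}B\le\psi_\alpha(u_s)\le\frac s{B-1},\qquad\text{and hence}\qquad d_s\le B\,y_\alpha(u_s)\le d_s+2 .
\]
\end{lemma}
\begin{proof}
Let $Z$ be uniform on $[0,1)$, so that $\psi_\alpha$ is the fixed point of \eqref{eq:L} on $(0,u_B]$. Define $\chi(u)=s$ for $u\in(u_{s-1},u_s]$. For $0\le u\le u_B$ and $0\le s\le B$, put
\[
 H(u,s)=\E\big[(B-1+\chi(u-Z))\ind_{Z<u}+s\ind_{Z\ge u}\big].
\]
This is nondecreasing in $u$, because $\chi$ is nondecreasing and $B-1+\chi\ge s$. At $u=u_s$, the expression inside the expectation equals $s$ plus the number of $i\in[B-1]$ with $Z<u_s-u_{s-i}$. By \eqref{eq:tight}, $H(u_s,s)=\alpha s$, and this also holds for $s=0$.

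For $u\in(u_{s-1},u_s]$, it follows that $H(u,s)\le\alpha s$ and $H(u,s-1)\ge\alpha(s-1)$. Dividing the first inequality by $\alpha(B-1)$ and the second by $\alpha B$ gives
\[
 \opL_\alpha\Big(\frac\chi{B-1}\Big)\le\frac\chi{B-1},\qquad
 \opL_\alpha\Big(\frac{\chi-1}B\Big)\ge\frac{\chi-1}B .
\]
By comparison, $(\chi-1)/B\le\psi_\alpha\le\chi/(B-1)$. Evaluating at $u_s$ proves the first claim. The second follows from $y_\alpha=1-\beta\psi_\alpha$, $d_s\ge0$, and $\beta\le1$.
\end{proof}

\paragraph{Non-asymptotic bounds.}
Suppose $T\le T_B$, and write $\alpha=\alpha^B_\delta=1+\beta=2-\epsilon$, so that $u_B(\beta)=T$. By \eqref{eq:known}, $\alpha\le\alpha^\csr_\delta$. Then \eqref{eq:root}, \eqref{eq:mono}, and Lemma~\ref{lem:sandwich} give
\[
 \alpha^\csr_\delta\le\alpha\psi_\alpha(T)\le\alpha\,\frac B{B-1}.
\]
For $T>T_B$, the inequality $(1-\frac1B)\alpha^\csr_\delta\le2-\frac1B$ is immediate. This proves (i).

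Still assuming $T\le T_B$, Lemma~\ref{lem:sandwich} gives $\psi_\alpha(u_{B-1})\le1$, and \eqref{eq:steps} gives $u_{B-1}\ge T-1$. By Lemma~\ref{lem:coarse},
\begin{equation}\label{eq:eps}
 \frac1B\le\epsilon\le2e^{2c-1}e^{-cT}.
\end{equation}
At $T=T_B$ this yields $T_B\le c^{-1}\log B+1.76$. At the same point, \eqref{eq:known} gives $\frac1B\ge1/(e^{cT_B}-1)$, that is, $T_B\ge c^{-1}\log(B+1)$.

\paragraph{Matching.}
Consider any sequence of pairs $(B,T)$ with $T\le T_B$ and $T\to\infty$. Put $x=d_B=B\epsilon-1\ge0$. We claim that
\begin{equation}\label{eq:match}
 T-c^{-1}\log(AB)-V(x)\to0 .
\end{equation}
By \eqref{eq:eps}, we have $B\to\infty$, $\beta\to1$, and $\epsilon T\to0$. Let $w_k=u_{B-k}-c^{-1}\log(AB)$ for $k\ge0$, and note that $d_{B-k}=x+\beta k$. For fixed $k$, \eqref{eq:steps} gives $T-k\le u_{B-k}\le T$, so Lemma~\ref{lem:fine} applies at $u_{B-k}$. Combined with Lemma~\ref{lem:sandwich}, it gives
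\begin{equation}\label{eq:wk}
 x+\beta k\le(1+o(1))\,e^{-cw_k}\le x+\beta k+2 .
\end{equation}
It suffices to prove \eqref{eq:match} along subsequences on which $x$ has a limit in $[0,\infty]$.

If $x\to\infty$, then \eqref{eq:wk} with $k=0$ gives $w_0=-c^{-1}\log x+o(1)=V(x)+o(1)$, as required.

Suppose instead that $x\to x_0<\infty$. By \eqref{eq:wk}, each $w_k$ with $k\ge1$ stays bounded, and so does $w_0\in[w_1,w_1+1]$. Pass to a further subsequence on which every $w_k$ converges to a limit $\bar w_k$. Then \eqref{eq:wk} gives $\bar w_k+c^{-1}\log k\to0$ as $k\to\infty$. The recurrence \eqref{eq:rec} reads
\[
 w_k=1+\max_{1\le m<B}\frac{w_{k+1}+\dots+w_{k+m}-x-\beta k}m .
\]
Fix $k$ and an integer $M$. Since $w_j$ is nonincreasing in $j$, every term of the maximum with $m\ge M$ is at most $(w_{k+1}+\dots+w_{k+M})/M$. The limit of this bound tends to $-\infty$ as $M\to\infty$, while the term with $m=1$ stays bounded. So the maximum is eventually attained in a fixed finite range of $m$, and we may pass to the limit. Thus $(\bar w_k)$ satisfies \eqref{eq:limit} with $x=x_0$, and hence $\bar w_0=V(x_0)$. Since $V$ is continuous, this proves \eqref{eq:match}.

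\paragraph{Parts (ii) and (iii).}
Take $T=T_B$, which tends to infinity with $B$. Then $x=0$, and \eqref{eq:match} gives $T_B=c^{-1}\log B+\kappa+o(1)$. This completes (ii).

For (iii), consider any sequence of pairs $(B,T)$ with $T\to\infty$, and let $z=ABe^{-cT}$. We must show that $\Gamma(z)/\big(B(2-\alpha^B_\delta)\big)\to1$, and we may again pass to subsequences. If $T\le T_B$ throughout, then \eqref{eq:match} gives $\log z=-cV(x)+o(1)$. The function $w\mapsto\log\Gamma(e^w)$ is uniformly continuous, since it is continuous, vanishes near $-\infty$, and equals $w+o(1)$ near $+\infty$. Hence
\[
 \Gamma(z)=(1+o(1))(1+x)=(1+o(1))\,B(2-\alpha^B_\delta).
\]
If $T>T_B$ throughout, then $B(2-\alpha^B_\delta)=1$. For bounded $B$ we have $z\to0$. For $B\to\infty$ we have $z\le ABe^{-cT_B}\to e^{-cV(0)}$, by (ii). In both cases $\Gamma(z)\to1$. \qed

\section{Proofs for Section~\ref{sec:oms}}\label{app:oms}

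\subsection{Proof of Theorem~\ref{thm:oms-general}}

Call a function $\phi:[0,1]\to[L,U]$ \emph{admissible} if it is nondecreasing and right-continuous, and write $P_t(\phi)=\phi(\xi)\ind_{\xi\le t}+L\ind_{\xi>t}$. We first show that a threshold satisfying \eqref{eq:threshold} exists if and only if some admissible $\phi$ satisfies
\begin{equation}\label{eq:sub}
 \phi\le\opM_\alpha\phi\qquad\text{and}\qquad\phi(1)=U .
\end{equation}

Suppose that $X$ satisfies \eqref{eq:threshold}. Let $\phi(t)=\inf\{x:F_X(x)>t\}$ for $t<1$, and let $\phi(1)=U$. This function is admissible, and we may take $X=\phi(\xi)$. If $L\le v<\phi(t)$, then $X\le v$ implies $\xi<t$. So $X\ind_{X\le v}+L\ind_{X>v}\le P_t(\phi)$, and hence $v\le\alpha\bar\rho(P_t(\phi))$. Letting $v\uparrow\phi(t)$ gives $\phi(t)\le(\opM_\alpha\phi)(t)$. If $\phi(t)=L$, this inequality is trivial.

Conversely, suppose that $\phi$ satisfies \eqref{eq:sub}, and let $X=\phi(\xi)$. Fix $v\in[L,U]$ and put $t=F_X(v)$. Then $X\ind_{X\le v}+L\ind_{X>v}=P_t(\phi)$ almost surely. Moreover $v\le\phi(t)$, by right-continuity if $t<1$ and because $\phi(1)=U$ if $t=1$. So $v\le\alpha\bar\rho(P_t(\phi))$, which is \eqref{eq:threshold}.

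By Definition~\ref{def:risk}, $\bar\rho$ is monotone and continuous along bounded decreasing sequences. Hence $\opM_\alpha$ preserves order and admissibility, and it commutes with decreasing limits. Its iterates from the constant $U$ decrease to a fixed point $\phi^\alpha$. This limit is admissible, because an infimum of nondecreasing right-continuous functions is right-continuous. By induction, every iterate dominates every admissible $\phi$ with $\phi\le\opM_\alpha\phi$. So \eqref{eq:sub} has a solution exactly when $\phi^\alpha(1)=U$, and then $\phi^\alpha$ is a solution. Lemma~\ref{lem:reduce}(b) completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:renewal}}

The steps $1-Z_i$ lie in $(0,1]$, so $N\ge2$. For $\lambda>0$,
\[
 \Prob(N>n)=\Prob(S_n\le1)\le e^\lambda\big(\E e^{-\lambda(1-Z)}\big)^n,
\]
and $\E e^{-\lambda(1-Z)}\to0$ as $\lambda\to\infty$. So $\E[\alpha^N]$ is finite for all $\alpha\ge1$. It increases continuously from $1$ to $\infty$, and the equation $\E[\alpha^N]=\theta$ has exactly one root.

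Extend each admissible $\phi$ by setting $\phi(t)=L$ for $t<0$. For $t\in[0,1]$, the variable $P_t(\phi)$ has the law of $\phi(\xi-1+t)$. By \eqref{eq:distort},
\begin{equation}\label{eq:walk}
 \bar\rho_Z(P_t(\phi))=\E\big[\phi(t-(1-Z))\big].
\end{equation}

\paragraph{Lower bound.}
Let $\phi$ satisfy \eqref{eq:sub}. By \eqref{eq:walk}, the process $\alpha^{n\wedge N}\phi(1-S_{n\wedge N})$ is a submartingale. It starts at $U$, and $\phi(1-S_N)=L$. Therefore
\[
 U\le L\,\E[\alpha^N]+U\,\E[\alpha^N\ind_{N>n}]\qquad\text{for every }n .
\]
Letting $n\to\infty$ gives $\theta\le\E[\alpha^N]$. By Lemma~\ref{lem:reduce}(b), no algorithm has a ratio below the root.

\paragraph{Upper bound.}
Let $\alpha$ be the root, and let $\phi(t)=L\,\E[\alpha^{N(t)}]$. This function equals $L$ for $t<0$, and $\phi(1)=U$. It is nondecreasing, and it is right-continuous by dominated convergence. Conditioning on the first step gives $\phi(t)=\alpha\E[\phi(t-(1-Z))]$ for $t\in[0,1]$. By \eqref{eq:walk}, $\phi$ satisfies \eqref{eq:sub}, so the threshold $\phi(\xi)$ has ratio at most $\alpha$.

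\medskip
Finally, $N\ge2$ gives $\alpha\le\sqrt\theta$, with strict inequality exactly when $\Prob(N>2)=\Prob(Z_1+Z_2\ge1)$ is positive. This happens if and only if $\Prob(Z\ge\frac12)>0$. \qed

\subsection{Proof of Corollary~\ref{cor:oms}}

For $\cvar_\delta$ the steps are uniform on $(\delta,1]$. For $j\ge1$, the event $S_j\le1$ says that $j$ independent uniform variables on $(0,1-\delta]$ have sum at most $1-j\delta\le1-\delta$. The volume formula for a simplex gives
\[
 \Prob(N>j)=\frac1{j!}\left(\frac{[1-j\delta]^+}{1-\delta}\right)^j,
\]
which also holds for $j=0$. Since $\E[\alpha^N]=1+(\alpha-1)\sum_{j\ge0}\alpha^j\Prob(N>j)$, Theorem~\ref{thm:renewal} gives \eqref{eq:poly}. This is the equation that defines the ratio achieved in \cite[Theorem 12 and the formula following it]{CSLW}.

For $\delta>0$, the left side of \eqref{eq:poly} is a polynomial in $\alpha$ of degree $n=\lceil1/\delta\rceil$, with leading coefficient $\Prob(N>n-1)$. This gives the asymptotics in $\theta$.

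For $\delta\le\frac12$, write $\frac{1-j\delta}{1-\delta}=1-\frac{(j-1)\delta}{1-\delta}$. Then $j!\,\Prob(N>j)=1-j(j-1)\delta+O(j^4\delta^2)$, uniformly in $j$. As $\alpha\le\sqrt\theta$ is bounded, \eqref{eq:poly} becomes
\[
 (\alpha-1)e^\alpha(1-\alpha^2\delta)=\theta-1+O(\delta^2).
\]
The function $(\alpha-1)e^\alpha$ equals $\theta-1$ at $a$, and its derivative there is $ae^a$. Hence $\alpha=a+a(a-1)\delta+O(\delta^2)$. \qed

\end{document}
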